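\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\meas}{\mathfrak{m}}

\title[Optimal pinching and the Albanese map]{The Optimal Ricci Pinching for Fibrations over the Albanese Torus}
\author{Claude}
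\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed $n$-manifold with $\diam(M)^2\sec_M\ge-\kappa$, where $\kappa\ge1$. Huang, Huang, Wang and Zhu showed that $M$ fibers over a $b_1(M)$-torus if $\diam(M)^2\Ric_M\ge-\delta$ for some unspecified $\delta=\delta(n,\kappa)>0$. For $n\ge4$ and large $\kappa$ we determine the best $\delta$ up to a dimensional factor. It is $\kappa^{-(n-2)/2}$ when $1\le b_1\le n-2$, and $\kappa^{-(n-3)/2}$ when $b_1=n-1$. Below this threshold the Albanese map itself is a fiber bundle. Above it there are manifolds with no finite cover fibering over the circle, and for $b_1\le n-2$ they are noncollapsed. We also prove the fibration theorem for Alexandrov spaces with arbitrary singularities, and we disprove a conjecture of the same authors on the generalized Reifenberg condition.

\vspace*{10pt}
\noindent{\it 2020 Mathematics Subject Classification}: 53C20, 53C21, 53C23.
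\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns closed connected Riemannian $n$-manifolds $M$ of almost nonnegative Ricci curvature, that is, those with
\begin{equation}\label{ric}
\diam(M)^2\Ric_M\ge-\delta
\end{equation}
for a small $\delta>0$. Smallness of $\delta$ in terms of $n$ gives $b_1(M)\le n$, by Gromov \cite{Gr81} and Gallot \cite{Ga83}. In the case of equality $M$ is a torus, by Colding \cite{Col97} and Cheeger--Colding \cite{CC97}. Carron, Mondello and Tewodrose \cite{CMT} showed that the Albanese map is then a diffeomorphism.

When $b_1(M)<n$ one would like $M$ to fiber over a $b_1(M)$-torus. Anderson's examples \cite{An92} show that for $n\ge4$ this needs a further hypothesis. Yamaguchi obtained the fibration under an upper sectional curvature bound \cite{Y88}, and on a finite cover under almost nonnegative sectional curvature \cite{Y91}. Both results are contained in the following theorem of Huang, Huang, Wang and Zhu.

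\begin{theorem}[\cite{HHWZ}]\label{thm-HHWZ}
Suppose that $M$ satisfies
\begin{equation}\label{sec}
\diam(M)^2\sec_M\ge-\kappa
\end{equation}
and \eqref{ric}, with $\delta=\delta(n,\kappa)>0$ small enough. Then $M$ is a fiber bundle with connected fibers over a torus of dimension $b_1(M)$.
\end{theorem}

Under hypotheses of the same form, Wang \cite{W26} has since shown that a finite cover of $M$ fibers over a nilmanifold whose dimension is the Hirsch rank of $\pi_1(M)$. Neither statement says how $\delta$ depends on $\kappa$. Our first result gives a power law, and it identifies the fibration as a canonical map.

\begin{mainthm}\label{thmA}
For every $n\ge3$ there is $c(n)>0$ with the following property. Let $M$ be a closed $n$-manifold satisfying \eqref{ric} and \eqref{sec} with $\kappa\ge1$. Suppose that either
\begin{enumerate}
\item $\delta\le c(n)\,\kappa^{-(n-2)/2}$, or
\item $n\ge4$, $b_1(M)=n-1$ and $\delta\le c(n)\,\kappa^{-(n-3)/2}$.
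\end{enumerate}
Then no nonzero harmonic one-form on $M$ has a zero, and the Albanese map $M\to T^{b_1(M)}$ is a smooth fiber bundle with connected fibers.
\end{mainthm}

Both exponents are optimal, for every $n\ge4$ and every Betti number $1\le b\le n-1$. Put
\[
\alpha(n,b)=\tfrac{n-2}{2}\quad\text{if }1\le b\le n-2,\qquad \alpha(n,n-1)=\tfrac{n-3}{2}.
\]

\begin{mainthm}\label{thmB}
Let $n\ge4$ and $1\le b\le n-1$. There are a constant $C(n)$ and a closed $n$-manifold $M$ with $b_1(M)=b$ such that no finite cover of $M$ fibers over $S^1$, and for every $\kappa\ge C(n)$ some metric on $M$ satisfies
\[
\diam(M)^2|\sec_M|\le\kappa,\qquad \diam(M)^2\Ric_M\ge-C(n)\,\kappa^{-\alpha(n,b)}.
\]
If $b\le n-2$, these metrics also satisfy $\vol(M)\ge C(n)^{-1}\diam(M)^n$.
\end{mainthm}

\begin{cor}
Let $n\ge4$, $1\le b\le n-1$ and $\kappa\ge C(n)$. The supremum $\delta_*$ of the constants $\delta$ for which Theorem \ref{thm-HHWZ} holds for all $n$-manifolds with $b_1=b$ satisfies
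\[
c(n)\,\kappa^{-\alpha(n,b)}\le\delta_*\le C(n)\,\kappa^{-\alpha(n,b)}.
\]
\end{cor}

\begin{rem}
The examples have two-sided curvature bounds, so the same exponents are optimal in Yamaguchi's theorem \cite{Y88}. For $b=n-1$ they are Anderson's. For $b\le n-2$ they are new metrics on $(W\times S^2)\#(S^2\times S^{n-2})$, where $W$ is flat. These show that a lower volume bound can replace neither \eqref{sec} nor the local rewinding Reifenberg condition in the second main theorem of \cite{HHWZ}.
\end{rem}

\begin{rem}
In dimension three the existence of a fibration does not involve $\kappa$. Indeed $\pi_1(M)$ is virtually nilpotent \cite{KW}, so by geometrization $M$ also carries metrics of almost nonnegative sectional curvature. We do not know the optimal threshold for the Albanese map itself when $n=3$.
\end{rem}

We next consider singular spaces. It is asked in \cite[Problem 1.7]{HHWZ} whether smoothness can be dropped from Theorem \ref{thm-HHWZ}. Wang's nilmanifold theorem \cite[Theorem A]{W26} covers Alexandrov spaces all of whose points are almost regular. Jiang and Yao \cite{JY26}, improving on Fujioka \cite{Fu}, constructed fiber bundles for Alexandrov spaces without boundary that are Gromov--Hausdorff close to a mildly singular base. The fibers in our situation need not be small. We answer the question with no restriction on the singularities or the boundary.

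\begin{mainthm}\label{thmC}
For every $N\ge3$ there is $c(N)>0$ with the following property. Let $(X,d,\meas)$ be an $\RCD(-\delta,N)$ space of diameter $1$ such that $(X,d)$ is an Alexandrov space of curvature at least $-\kappa$, where $\kappa\ge1$. If $\delta\le c(N)\,\kappa^{-(N-2)/2}$, then the Albanese map $X\to T^{b_1(X)}$ is homotopic to a locally trivial fibration with connected fibers.
\end{mainthm}

By Theorem \ref{thmB} the exponent is optimal for every integer $N\ge4$. An $n$-dimensional Alexandrov space of curvature at least $-\epsilon$, with its Hausdorff measure, is $\RCD(-(n-1)\epsilon,n)$ \cite{Pet11,ZZ10}. So we obtain the following.

\begin{cor}
There is $\epsilon(n)>0$ such that every $n$-dimensional Alexandrov space $X$ of diameter $1$ and curvature at least $-\epsilon(n)$ is a fiber bundle over $T^{b_1(X)}$ with connected fibers.
\end{cor}

The last result concerns the generalized Reifenberg condition of Huang and Huang \cite{HH24}, recalled in Definition \ref{def-GRC}. Suppose that $M$ collapses to a smooth manifold with Ricci curvature bounded below, and that the local universal covers of $M$ satisfy this condition. It is shown in \cite{HHWZ} that the fiber $F$ of the collapse fibers over $T^{b_1(F)}$. At the end of Section 5 of that paper it is conjectured that the condition on $M$ itself suffices. This is false.

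\begin{mainthm}\label{thmD}
Let $k\ge1$ and let $T^k$ be a flat torus of injectivity radius at least $10$. There are a function $\Phi$ with $\Phi(0+)=0$ and closed $(k+6)$-manifolds $M_i$, converging to $T^k$ in the Gromov--Hausdorff sense, with the following properties.
\begin{enumerate}
\item $\Ric_{M_i}\ge-1$, and $M_i$ satisfies the $(\Phi,1;k,\delta)$-generalized Reifenberg condition for every $\delta>0$.
\item If $f_i:M_i\to T^k$ are fibrations and $\epsilon_i$-Gromov--Hausdorff approximations with $\epsilon_i\to0$, then for large $i$ the fiber of $f_i$ has $b_1=1$ and does not fiber over $S^1$.
\end{enumerate}
\end{mainthm}

\begin{rem}
The constants $c(n)$ and $c(N)$ come from compactness arguments and are not explicit. We do not prove that the Albanese map itself is a bundle in Theorem \ref{thmC}. Nor do we treat the nonsmooth version of the collapsing theorem of \cite{HHWZ}, or the optimal threshold for the nilmanifold fibration of \cite{W26}, for which Theorem \ref{thmB} gives only an upper bound.
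\end{rem}

We now describe the proofs. The use of harmonic one-forms in this problem goes back to \cite{Ga83,Y88}. In \cite{CMT} the heat kernel is used to show that the lifted Albanese map is almost splitting at the scale of the diameter and above. We follow this map down to small scales. If $\diam(M)=1$ and $\omega$ is a normalized harmonic one-form, Bochner's formula shows that $\Delta|\omega|^2$ has mass $O(\delta)$. Its potential at scale $s$ is therefore $O(\delta s^{2-n})$. So the map is still almost splitting at the scale $\kappa^{-1/2}$, where the nondegeneracy theorem of \cite{HH24} applies. When $b_1=n-1$, a monotonicity formula shows that volume decays no faster than $s^{n-1}$ at a critical point, and this gains one power of $s$. On an Alexandrov space we replace the harmonic functions by equivariant sums of distance functions from their sublevel sets, and apply Perelman's fibration theorem.

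For Theorem \ref{thmB} we perturb $\R^{n-2}\times Y$, where $Y$ is a smoothed cone of small angle, by a function decaying like the Green function of $\R^n$. This makes the Ricci curvature positive and leaves room for a surgery on a short circle. Cutting off the perturbation at distance $L$ costs only $L^{-n}$ in Ricci curvature.

The paper is arranged as follows. Section \ref{sec-2} collects background, and Section \ref{sec-3} contains the estimate for the Albanese map. Theorems \ref{thmA} and \ref{thmC} are proved in Sections \ref{sec-4} and \ref{sec-5}. Section \ref{sec-6} treats the surgery, and Section \ref{sec-7} proves Theorems \ref{thmB} and \ref{thmD}. A curvature computation is placed in Appendix \ref{app}.

\section{Preliminaries}\label{sec-2}

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$ or $N$, and $\Psi=\Psi(\epsilon|N)$ is a quantity that tends to $0$ with $\epsilon$. All of them may change from line to line. Reference measures have full support.

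\subsection{Almost splitting maps}

For $u=(u_1,\dots,u_k)$ we write $G=(\langle\nabla u_i,\nabla u_j\rangle)$ for the Gram matrix.

\begin{defn}
A harmonic map $u:B_s(p)\to\R^k$ is \emph{$\epsilon$-splitting} if the ambient space is $\RCD(-\epsilon s^{-2},N)$ and
\[
G\le(1+\epsilon)\Id,\qquad \fint_{B_s(p)}|G-\Id|\le\epsilon .
\]
\end{defn}

This notion is invariant under simultaneous rescaling of $d$ and $u$. The $L^2$ Hessian bound that some authors include follows on $B_{s/2}(p)$ from Bochner's inequality.

\begin{theorem}[\cite{CC96}, {\cite[Theorem 3.8]{BNS}}]\label{thm-split}
There is $R=R(N)\ge100$ with the following property. If $u^i:B_R(p_i)\to\R^k$ are $\epsilon_i$-splitting and $\epsilon_i\to0$, then a subsequence of $B_{10}(p_i)$ converges to a ball $B_{10}((0,z))$ in a metric product $\R^k\times Z$, and $u^i-u^i(p_i)$ converges to the projection onto $\R^k$.
\end{theorem}

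\begin{theorem}\label{thm-nondeg}
There is $\epsilon_0=\epsilon_0(n)\in(0,1)$ with the following property. Let $M$ be a complete $n$-manifold and let $u:B_s(p)\to\R^k$ be $\epsilon_0$-splitting, with $N=n$. Then $du_p$ is surjective in each of these cases:
\begin{enumerate}
\item[(a)] $\sec_M\ge-\epsilon_0s^{-2}$ \textup{\cite[Theorem 1.1]{HH24}};
\item[(b)] $k=n$ \textup{\cite[Theorem 7.10]{CJN}, \cite[Theorem 1.5]{HH24}}.
\end{enumerate}
\end{theorem}

\begin{defn}[\cite{HH24}]\label{def-GRC}
A ball $B_s(p)$ is \emph{$(\delta,j)$-Euclidean} if it lies within pointed Gromov--Hausdorff distance $\delta s$ of a ball of radius $s$ in some product $\R^j\times Z$. A space satisfies the \emph{$(\Phi,r;k,\delta)$-generalized Reifenberg condition} if, whenever $B_s(p)$ is $(\delta',j)$-Euclidean with $s\le r$, $j\ge k$ and $\delta'\ge\delta$, all smaller concentric balls are $(\Phi(\delta'),j)$-Euclidean.
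\end{defn}

\subsection{Regular maps on Alexandrov spaces}

Let $X$ be a finite-dimensional Alexandrov space, possibly with boundary. A function is \emph{admissible} near $p$ if it equals there a constant plus a finite sum $\sum_\alpha\psi_\alpha(d(\cdot,A_\alpha))$, where the $A_\alpha$ are closed sets not containing $p$ and the $\psi_\alpha$ are smooth and nondecreasing. Up to a constant factor this is the definition in \cite[Section 5]{Kap}. Call $A_\alpha$ \emph{active} at $p$ if $\psi_\alpha'(d(p,A_\alpha))>0$. For a map $F=(F_1,\dots,F_k)$ with admissible components, consider two conditions.
\begin{enumerate}
\item[(R1)] Each $F_i$ has an active set, and shortest paths from $p$ to active sets of different components make angles greater than $\pi/2$.
\item[(R2)] Some direction at $p$ makes an angle greater than $\pi/2$ with every shortest path from $p$ to an active set.
\end{enumerate}
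They imply that the differentials $d_pF_i$ have pairwise negative scalar products and are all positive on one direction. This is the definition of a regular point.

\begin{theorem}[Perelman \cite{Per94}]\label{thm-Per}
A proper map $F:X\to\R^k$ that is admissible near each point and regular at each point is a locally trivial fibration.
\end{theorem}

In this form the theorem is the local product structure \cite[Theorem 6.8]{Kap} combined with Siebenmann's bundle theorem \cite{Sie}, as stated in \cite[Section 4]{Kap}.

\subsection{The Albanese map}\label{sec-alb}

Let $(X,d,\meas)$ be a compact $\RCD(K,N)$ space with $\meas(X)=1$ that is a manifold or an Alexandrov space. Let $\pi:\hat X\to X$ be the cover with deck group $H=H_1(X;\Z)/\text{torsion}\cong\Z^b$. With the lifted metric and measure $\hat\meas$, it is again $\RCD(K,N)$ \cite{MW19}.

Given $\chi\in\operatorname{Hom}(H,\R)$, a partition of unity yields a Lipschitz function $w$ on $\hat X$ with $w(gx)=w(x)+\chi(g)$. Minimize $\int_X|\nabla(w+v)|^2d\meas$ over $v\in W^{1,2}(X)$. By the Poincar\'e inequality there is a minimizer, unique up to a constant. It gives a harmonic function $u_\chi$ with the same equivariance as $w$. Choose a basis $\chi_1,\dots,\chi_b$ that is orthonormal for $\int_X\langle\nabla u_\chi,\nabla u_{\chi'}\rangle d\meas$. It identifies $H$ with a lattice $\Lambda\subset\R^b$, and
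\[
u=(u_{\chi_1},\dots,u_{\chi_b}):\hat X\to\R^b
\]
is equivariant. The induced map $X\to\R^b/\Lambda$ is the \emph{Albanese map}. It is surjective on $\pi_1$. By the homotopy exact sequence, any fibration homotopic to it has connected fibers.

The Gram matrix $G$ of $u$ descends to $X$. For a unit vector $e\in\R^b$, the function $f=\langle Ge,e\rangle=|\nabla\langle e,u\rangle|^2$ has integral $1$ over $X$. It lies in $W^{1,2}\cap L^\infty$ and satisfies Bochner's inequality
\begin{equation}\label{bochner}
\Delta f\ge 2Kf\meas
\end{equation}
in the sense of measures; see \cite{Ji14,Sav14,ZZ16} for the nonsmooth case.

\section{The Albanese map at small scales}\label{sec-3}

In this section $X$ is as in Section \ref{sec-alb}, with $\diam(X)=1$, $N\ge3$ and $K=-\delta$. We take $\delta\le1$ so small in terms of $N$ that $b\le N$ \cite{Gr81,MMP}. Fix $\hat x\in\hat X$ and put
\[
v(t)=\frac{\hat\meas(B_t(\hat x))}{\hat\meas(B_1(\hat x))},\qquad E(s)=\fint_{B_s(\hat x)}|G-\Id|\,d\hat\meas .
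\]

\begin{prop}\label{prop-key}
We have $G\le(1+C\delta)\Id$, and for $0<s\le1$,
\begin{equation}\label{key}
E(s)\le C\delta\Big(1+\int_s^1\frac{t\,dt}{v(t)}\Big).
\end{equation}
In particular, $u$ is $C\delta s^{2-N}$-splitting on every ball of radius $s\le1$ in $\hat X$.
\end{prop}

\begin{proof}
Let $p_t$ be the heat kernel of $X$ and $P_t$ its semigroup. For $t\le1$ the Gaussian bounds \cite{JLZ} give
\begin{equation}\label{heat}
p_t(x,\cdot)\le\frac{C}{\meas(B_{\sqrt t}(x))}\ \text{ on }X,\qquad
p_t(x,\cdot)\ge\frac{c}{\meas(B_{\sqrt t}(x))}\ \text{ on }B_{\sqrt t}(x).
\end{equation}
The Poincar\'e inequality gives a spectral gap $\lambda_1\ge c$. Together with \eqref{heat} at $t=1$, it yields $|p_t-1|\le Ce^{-ct}$ for $t\ge1$.

Let $f=\langle Ge,e\rangle$ with $|e|=1$. By \eqref{bochner}, $\mu=\Delta f+2\delta f\meas$ is a nonnegative measure. Since $\Delta f$ has integral zero, $\mu(X)=2\delta$, and $\Delta f$ has total variation at most $4\delta$. For every $x\in X$,
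\begin{equation}\label{dt}
\partial_tP_tf(x)=\int_X\big(p_t(x,\cdot)-1\big)\,d(\Delta f)=\int_Xp_t(x,\cdot)\,d\mu-2\delta P_tf(x).
\end{equation}
Integrating the first expression over $[1,\infty)$ gives $|P_1f-1|\le C\delta$. The second shows that $e^{2\delta t}P_tf$ is nondecreasing. Hence
\[
f\le e^{2\delta}P_1f\le 1+C\delta=:A ,
\]
which is the bound on $G$.

Now let $x=\pi(\hat x)$. By \eqref{heat} and \eqref{dt}, $\partial_tP_tf(x)\le C\delta/\meas(B_{\sqrt t}(x))$ for $t\le1$. Since $A-f\ge0$, the lower bound in \eqref{heat} gives
\begin{equation}\label{down}
\fint_{B_s(x)}(A-f)\le C\,P_{s^2}(A-f)(x)\le C\delta\Big(1+\int_s^1\frac{t\,dt}{\meas(B_t(x))}\Big).
\end{equation}
As $|f-1|\le(A-f)+C\delta$, polarization gives the same bound for the average of $|G-\Id|$ over $B_s(x)$.

We pass to the cover by the covering lemma of \cite[Lemma 1.6]{KW}. Let $\nu$ be the number of $g\in H$ with $d(g\hat x,\hat x)<2s$. A point of $B_s(x)$ has at most $\nu$ lifts in $B_s(\hat x)$ and at least $\nu$ lifts in $B_{3s}(\hat x)$. By volume doubling,
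\[
\fint_{B_s(\hat x)}\varphi\circ\pi\le C\fint_{B_s(x)}\varphi\qquad(\varphi\ge0,\ 0<s\le2).
\]
Taking $s=2$ and $\varphi=1_{B_t(x)}$ gives $v(t)\le C\meas(B_t(x))$. Taking $\varphi=|G-\Id|$ and using \eqref{down} then gives \eqref{key}. The last assertion follows from the Bishop--Gromov bound $v(t)\ge ct^N$.
\end{proof}

\section{Proof of the pinching Theorem \ref{thmA}}\label{sec-4}

Normalize $\diam(M)=1$ and put $r=(\epsilon_0/\kappa)^{1/2}$, so that $\sec_M\ge-\epsilon_0r^{-2}$. It is enough to show that $du$ is surjective everywhere. Indeed, this says that no nonzero harmonic one-form vanishes anywhere. The Albanese map is then a bundle by Ehresmann's theorem, and its fibers are connected by Section \ref{sec-alb}.

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thmA}(1)]
If $c(n)$ is small, then $C\delta r^{2-n}\le\epsilon_0$. By Proposition \ref{prop-key}, $u$ is $\epsilon_0$-splitting on every ball of radius $r$ in $\hat M$. Theorem \ref{thm-nondeg}(a) applies at every point.
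\end{proof}

\begin{rem}
One may use \cite[Theorem 1.5]{HH24} in place of Theorem \ref{thm-nondeg}(a). Then \eqref{sec} can be replaced by the $(\Phi,r;b,\delta')$-generalized Reifenberg condition on the cover $\hat M$, where $r\le1$, provided that $\delta'\le c(n,\Phi)$ and $\delta\le c(n,\Phi)r^{n-2}$.
\end{rem}

\subsection{The case $b_1=n-1$}

We first show that near a critical point the level sets of a splitting map to $\R^{n-1}$ are small.

\begin{lem}\label{lem-thin}
There is $\epsilon_1(n)>0$ with the following property. Let $M$ be a complete $n$-manifold and let $u:B_{Rs}(p)\to\R^{n-1}$ be $\epsilon_1$-splitting, with $u(p)=0$ and $du_p$ not surjective. Then $|u(y)|\ge d(p,y)-s$ for all $y\in B_{4s}(p)$.
\end{lem}

\begin{proof}
Take $s=1$. If the lemma fails, there are counterexamples $(M_i,p_i,u^i,y_i)$ with splitting errors tending to $0$. Pass to the limit given by Theorem \ref{thm-split}. The points $y_i$ converge to some $(w,z')\in\R^{n-1}\times Z$ with $z'\ne z$. A shortest path from $(0,z)$ to $(w,z')$ projects to a nonconstant geodesic in $Z$. Thus the limit has Hausdorff dimension at least $n$, and the sequence is noncollapsed \cite[Theorem 3.1]{CC97}. Tangent cones at $(0,z)$ split off $\R^{n-1}$, so they are $\R^n$ \cite[Theorem 6.2]{CC97}.

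Choose $s_i\to0$ so slowly that $(s_i^{-1}M_i,p_i)$ converges to $\R^n$ and $u^i/s_i$ is still $o(1)$-splitting on each ball of fixed radius about $p_i$. We may assume that $u^i/s_i$ converges to the first $n-1$ coordinates. Adjoining a harmonic approximation of the last coordinate \cite{CC96} gives an $o(1)$-splitting map to $\R^n$. By Theorem \ref{thm-nondeg}(b) its differential at $p_i$ is invertible for large $i$. So $du^i$ is surjective at $p_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(2)]
The hypothesis reads $\delta\le c'r^{n-3}$, where $c'$ may be taken as small as we wish. We shall choose a small $a=a(n)\in(0,1)$ first, and then $c'$ so that $c'/a$ is small. The constants $c$ and $C$ below are independent of $a$ and $c'$.

Suppose that $du$ is not surjective at $\hat x$, and assume $u(\hat x)=0$. Let $\rho$ be the least number in $[r,1]$ such that $v(t)\ge at^{n-1}$ for all $t\in[\rho,1]$. Since $n\ge4$, \eqref{key} gives
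\begin{equation}\label{Es}
E(s)\le C\,\frac{c'}{a}\Big(\frac rs\Big)^{n-3}\qquad(\rho\le s\le1).
\end{equation}
So $u$ is $\min\{\epsilon_0,\epsilon_1\}$-splitting on $B_s(\hat x)$ for all these $s$. Theorem \ref{thm-nondeg}(a) rules out $\rho=r$. By continuity,
\begin{equation}\label{stop}
v(\rho)=a\rho^{n-1}.
\end{equation}
As $v(\rho)\ge c\rho^n$, we have $\rho<1/R$ if $a$ is small.

Fix a smooth $\psi:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[4,\infty)$. For $\rho\le s\le1/R$ put
\[
J(s)=\int_{B_{4s}(\hat x)}\psi\big(|u|^2/s^2\big).
\]
The integrand equals $1$ on $B_{s/2}(\hat x)$, because $u$ is $2$-Lipschitz. By Lemma \ref{lem-thin} it vanishes where $3s\le d(\hat x,\cdot)<4s$. Hence $J(s)$ is comparable to $\hat\meas(B_s(\hat x))$, and $sJ'(s)=-2s^{-2}\int\psi'|u|^2$. The divergence theorem for the vector field $\psi(|u|^2/s^2)\sum_iu_i\nabla u_i$ gives
\[
\int_{B_{4s}(\hat x)}\Big(\psi\tr G+2s^{-2}\psi'\langle Gu,u\rangle\Big)=0 .
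\]
Replacing $G$ by $\Id$ turns the left side into $(n-1)J-sJ'$. Therefore $|sJ'-(n-1)J|\le CE(4s)J$. By \eqref{Es},
\[
\int_\rho^{1/R}\Big|\frac{d}{ds}\log\frac{J(s)}{s^{n-1}}\Big|\,ds\le C\,\frac{c'}{a}\int_r^\infty\Big(\frac rs\Big)^{n-3}\frac{ds}s\le1 .
\]
Since $v(1/R)\ge c$, we get $v(\rho)\ge a_0\rho^{n-1}$ with $a_0=a_0(n)>0$ independent of $a$. Choosing $a<a_0$ contradicts \eqref{stop}.
\end{proof}

\section{Proof of the fibration Theorem \ref{thmC}}\label{sec-5}

We may assume $b=b_1(X)\ge1$. Let $\epsilon=\epsilon(N)>0$ be small. Rescale $\hat X$, $u$ and $\Lambda$ so that the length $\epsilon\kappa^{-1/2}/R$ becomes $1$. Then $\hat X$ has curvature at least $-\epsilon$. If $c(N)$ is small, Proposition \ref{prop-key} shows that $u$ is $\epsilon$-splitting on every ball of radius $R$. Hence $u$ is $(1+\epsilon)$-Lipschitz. By Theorem \ref{thm-split}, for every $p\in\hat X$ and every $w\in\R^b$ with $|w|\le5$ there is $q$ such that
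\begin{equation}\label{open}
d(p,q)\le|w|+\Psi,\qquad |u(q)-u(p)-w|\le\Psi .
\end{equation}

\textbf{Step 1: an equivariant admissible map.} Directions of vectors in the lattice dual to $\Lambda$ are dense in the unit sphere. By perturbing the vertices of a regular simplex, we find unit vectors $e_0,\dots,e_b$ such that
\[
\langle e_i,e_{i'}\rangle\le-\frac1{2b}\quad(i\ne i'),\qquad
\langle e_i,\Lambda\rangle\subset\tau_i\Z\quad(1\le i\le b),
\]
where $0<\tau_i\le1/10$ and $e_1,\dots,e_b$ is a basis. Let $\psi$ be smooth, with $\psi=0$ on $(-\infty,1]$, $\psi=1$ on $[2,\infty)$ and $\psi'>0$ on $(1,2)$. For $1\le i\le b$ and $j\in\Z$ define
\[
A_{ij}=\{\langle e_i,u\rangle\le j\tau_i\},\qquad
F_i(x)=\tau_i\sum_{j\in\Z}\Big(\psi\big(d(x,A_{ij})\big)-1_{\{j<0\}}\Big).
\]
The sets $A_{ij}$ are closed, and they are nonempty by equivariance. Put $\sigma=\langle e_i,u(p)\rangle-j\tau_i$. The Lipschitz bound and \eqref{open} give
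\begin{equation}\label{dist}
d(p,A_{ij})\ge\frac{\sigma}{1+\epsilon},\qquad d(p,A_{ij})\le\sigma+\Psi\quad\text{if }0\le\sigma\le4 .
\end{equation}
Thus the sum is locally finite. Near $p$, only the terms with $\frac12\le d(p,A_{ij})\le\frac52$ can be nonconstant, so $F_i$ is admissible near $p$.

Let $g\in\Lambda$ and $\langle e_i,g\rangle=l\tau_i$. Then $d(gx,A_{ij})=d(x,A_{i,j-l})$, and shifting the index gives $F_i(gx)=F_i(x)+\langle e_i,g\rangle$. Let $T$ be the linear isomorphism $w\mapsto(\langle e_i,w\rangle)_{i=1}^b$ and let $F=(F_1,\dots,F_b)$. Then $T^{-1}F$ has the same equivariance as $u$. Since $X$ is compact, $F$ is proper.

\textbf{Step 2: regularity.} Fix $p$. Since $\tau_i\le1/10$, \eqref{dist} shows that each $F_i$ has an active set at $p$. Let $A_{ij}$ be active and let $y$ be a point of it nearest to $p$. Then $1<d(p,y)<2$, and by \eqref{dist},
\[
\langle e_i,u(p)-u(y)\rangle\ge d(p,y)-\Psi,\qquad |u(p)-u(y)|\le d(p,y)+\Psi .
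\]
It follows that
\begin{equation}\label{dir}
|u(y)-u(p)+d(p,y)e_i|\le\Psi .
\end{equation}
By \eqref{open} with $w=-e_0$, there is also a point $q$ with $|d(p,q)-1|\le\Psi$ that satisfies \eqref{dir} for $i=0$.

Suppose that $y$ and $y'$ are two such points, with different indices $i,i'\in\{0,\dots,b\}$. The Lipschitz bound gives
\[
d(y,y')\ge\big|d(p,y)e_i-d(p,y')e_{i'}\big|-\Psi .
\]
So the comparison angle $\tilde\angle ypy'$ is at least $\angle(e_i,e_{i'})-\Psi$. This exceeds $\pi/2$ when $\epsilon$ is small, because $b\le N$. Angles are no smaller than comparison angles. Hence (R1) holds, and (R2) holds for the direction of a shortest path to $q$.

\textbf{Step 3: conclusion.} By Theorem \ref{thm-Per}, $T^{-1}F:\hat X\to\R^b$ is a locally trivial fibration. As $\Lambda$ acts freely and properly on $\R^b$, the induced map $X\to\R^b/\Lambda$ is one too. The linear homotopy from $T^{-1}F$ to $u$ is equivariant. So this fibration is homotopic to the Albanese map, and its fibers are connected. \qed

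\section{Surgery along short circles}\label{sec-6}

Throughout this section $n\ge4$. Let $B$ be a compact connected $(n-1)$-manifold, possibly with boundary, and let $B_0$ be the complement of an open ball in its interior. Put
\[
M_B=\partial(B_0\times D^2).
\]
This manifold is obtained from $\partial(B\times D^2)$ by surgery on a circle $\{\mathrm{pt}\}\times S^1$, that is, by replacing $D^{n-1}\times S^1$ with $S^{n-2}\times D^2$.

\begin{lem}\label{lem-top}
We have $\pi_1(M_B)=\pi_1(B)$, and $H_{n-2}(M';\Z_2)$ is infinite-dimensional for every infinite connected cover $M'$ of $M_B$. In particular, no finite cover of $M_B$ fibers over $S^1$.
\end{lem}

\begin{proof}
Write $M_B=(B_0\times S^1)\cup(\partial B_0\times D^2)$. Van Kampen's theorem gives $\pi_1(M_B)=\pi_1(B_0)=\pi_1(B)$. Thus $M'=\partial(B_0'\times D^2)$, where $B_0'$ is obtained from a noncompact cover $B'$ of $B$ by removing infinitely many balls. Since $H_{n-1}(B';\Z_2)=0$, the infinite-dimensional space $H_{n-1}(B',B_0';\Z_2)$ injects into $H_{n-2}(B_0';\Z_2)$. The latter injects into $H_{n-2}(M';\Z_2)$, because $M'$ retracts onto $B_0'$.

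If a finite cover of $M_B$ fibered over $S^1$, a component of its pullback to $\R$ would be an infinite cover of $M_B$ with finitely generated homology.
\end{proof}

We use the Riemannian Schwarzschild metric, as Anderson does \cite{An92}:
\begin{equation}\label{schw}
g_S=V^{-1}dr^2+V\,d\tau^2+r^2g_{S^{n-2}},\qquad V=1-(\lambda/r)^{n-3}.
\end{equation}
If $\tau$ has period $4\pi\lambda/(n-3)$, this is a smooth Ricci-flat metric on $\R^2\times S^{n-2}$, on which $r\ge\lambda$ is a smooth function. The Hessian of $r$ has eigenvalues $V'/2$ (twice) and $V/r$ ($n-2$ times). Hence
\begin{equation}\label{schw-r}
\nabla^2r\ge0,\qquad \Delta r\ge(n-3)/r,\qquad|\nabla r|\le1 .
\end{equation}

The next lemma is a version of the surgery of Sha and Yang \cite{SY91} in which the warping function need not be constant. The local deformation in its proof is in the spirit of \cite{GY86}.

\begin{lem}\label{lem-surg}
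Given $A\ge1$, there is $\ell_0(n,A)>0$ with the following property. Let $g=g_D+w^2d\tau^2$ be a warped product metric on $D\times(\R/\ell\Z)$, where $D\subset\R^{n-1}$ is the unit ball. Suppose that the coefficients of $g$ and $g^{-1}$ have $C^2$ norm at most $A$, that $\Ric_g\ge1/A$, and that $\ell\le\ell_0$. Then the manifold obtained by surgery on the central circle has a metric of positive Ricci curvature that equals $g$ near the boundary.
\end{lem}

\begin{proof}
Here $C$ depends on $n$ and $A$. After a linear change of the coordinates $x$ on $D$ and a rescaling of $\tau$, the metric $g$ agrees with $g_E=|dx|^2+d\tau^2$ along $x=0$. Put $r=|x|$. We choose small parameters in the order $r_3,\eta,\nu,r_2,r_1,\ell$.

Let $r_2\le\min\{\nu,r_3\}$. If $r_1/r_2$ is small, there is a logarithmic cutoff $\chi(r)\in[0,1]$ with $\chi=0$ for $r\le r_1$, $\chi=1$ for $r\ge r_2$, and $r|\chi'|+r^2|\chi''|\le\nu$. The metric $g_1=g_E+\chi(g-g_E)$ satisfies
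\[
|g_1-g_E|\le Cr,\qquad|\partial g_1|\le C,\qquad|\partial^2g_1|\le C+C\nu/r .
\]
So $\Ric_{g_1}\ge-C\nu/r$ for $r\le r_2$, while $g_1=g$ for $r\ge r_2$. Also $\nabla^2r\ge-C$ and $\Delta r\ge(n-2)/r-C$ for $g_1$, with $C$ independent of the parameters.

For any metric $g'$, the conformal change formula gives
\begin{equation}\label{conf}
\Ric_{e^{-2\eta r}g'}\ge\Ric_{g'}+(n-2)\eta\nabla^2r+\big(\eta\Delta r-(n-2)\eta^2|\nabla r|^2\big)g' .
\end{equation}
Choose $r_3$ so that for $g'=g_1$, $0<r\le r_3$ and all $\eta\le1$, the right side is at least $\Ric_{g_1}+(\eta/r)g_1$. Let $\zeta(r)$ equal $1$ for $r\le r_3$ and $0$ for $r\ge2r_3$. Choose $\eta<1/2$ so that $e^{-2\eta r\zeta}g$ has positive Ricci curvature for $r\ge r_3$. Then choose $\nu$ with $C\nu<\eta$. Now $e^{-2\eta r\zeta}g_1$ has positive Ricci curvature wherever $r>0$.

On $\{r\le r_1\}$ we have $g_1=g_E$. Replace it on $\{r\le r_1/2\}$ by the metric $g_S$ whose period is that of $\tau$, and interpolate with a fixed cutoff on $\{r_1/2\le r\le r_1\}$. Keep the conformal factor. This carries out the surgery. As $\ell\to0$, the interpolated metric tends to $g_E$ in $C^2$ on that annulus, so the Ricci curvature stays positive there. On $\{r\le r_1/2\}$, \eqref{schw-r} and \eqref{conf} bound the Ricci tensor below by $\eta\big((n-3)/r-(n-2)\eta\big)g_S>0$.
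\end{proof}

\section{Proof of Theorems \ref{thmB} and \ref{thmD}}\label{sec-7}

Both constructions use the odd, increasing function
\[
\xi(\rho)=\rho(1+\rho^2)^{-1/4},\qquad \xi''(\rho)=-\tfrac14\rho\,(6+\rho^2)(1+\rho^2)^{-9/4}.
\]
For $\rho>0$ it satisfies $\xi\le\min\{\rho,\rho^{1/2}\}$, $\rho\xi'\ge\xi/2$, and
\begin{equation}\label{xi}
-\frac{\xi''}{\rho+\xi}\ge\frac18(1+\rho^2)^{-5/4},\qquad-\frac{\xi''}{\xi}\ge\frac1{4(1+\rho^2)} .
\end{equation}

\subsection{Proof of Theorem \ref{thmB}}

We take $M=M_B$ for a suitable $B$ with $b_1(B)=b$, so that Lemma \ref{lem-top} gives the topological assertions. For every large $L$ we construct a metric with
\begin{equation}\label{goal}
\diam(M)\le CL,\qquad|\sec_M|\le C,\qquad\Ric_M\ge-CL^{-2\alpha(n,b)-2},
\end{equation}
and with $\vol(M)\ge cL^n$ if $b\le n-2$. The theorem follows by choosing $L$ with $C^3L^2=\kappa$.

For $b=n-1$ we use Anderson's construction, with $B=T^{n-1}$. Take the product of a cubical torus of side $10L$ and a circle of length $4\pi/(n-3)$. Let $r$ be the distance from one circle fiber. Replace the flat metric on $\{r\le L\}$ by \eqref{schw} with $\lambda=1$, and interpolate with a cutoff function of $r/L$ on $\{L\le r\le2L\}$. The curvature on this annulus is $O(L^{1-n})$, and the metric is Ricci-flat elsewhere. This gives \eqref{goal}.

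Now let $1\le b\le n-2$. In Steps 1--3, $\epsilon\in(0,1/4)$ is a parameter, and \emph{all constants are independent of $\epsilon$}.

\textbf{Step 1: a smoothed cone of small angle.} Let $Y$ be $\R^2$ with the metric $g_Y=d\rho^2+h(\rho)^2d\theta^2$, where
\[
h(\rho)=\epsilon\big(\rho+\xi(\rho)\big)+(1-2\epsilon)\,\epsilon^4\xi(\rho/\epsilon^4).
\]
The function $h$ is odd with $h'(0)=1$, so the metric is smooth. It is increasing and concave for $\rho\ge0$. Applying \eqref{xi} to the two summands shows that the Gauss curvature satisfies
\begin{equation}\label{K}
K=-h''/h\ge\tfrac18(1+\rho^2)^{-5/4}.
\end{equation}
Moreover $h\ge\epsilon\rho$, and $h-\rho h'\le\epsilon\xi(\rho)+\epsilon^4\xi(\rho/\epsilon^4)\le2\epsilon\rho^{1/2}$.

Define a smooth function $\beta(\rho)$ on $Y$ by
\[
\beta(0)=0,\qquad\beta'(\rho)=\frac4{h(\rho)}\int_0^\rho h .
\]
Then $\Delta_Y\beta=4$. On $[0,\rho]$ the graph of $h$ lies above its chord, below $h(\rho)$, and below its tangent at $\rho$. Therefore
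\[
2\rho\le\beta'\le4\rho,\qquad
\beta'\le2\rho+2\rho\,\frac{h-\rho h'}{h}\le2\rho+4\rho^{1/2}.
\]
Hence $\rho^2\le\beta\le2\rho^2$ and $(\beta')^2\le4\rho^2+24\rho^{3/2}$. The eigenvalues of $\nabla^2\beta$ are $\beta'h'/h$ and $4-\beta'h'/h$, and both lie in $[0,4]$.

\textbf{Step 2: a superharmonic function.} On $\R^{n-2}\times Y$, with the product metric $g_0=|dt|^2+g_Y$, put $Q=1+|t|^2+\beta$. By Step 1,
\[
\Delta Q=2n,\qquad|\nabla Q|^2\le4Q+24Q^{3/4},\qquad|\nabla^2Q|\le C .
\]
Define
\[
\phi=\int_Q^\infty(7+q^{1/4})^{-2n}\,dq .
\]
Then
\begin{equation}\label{phi}
|\nabla^j\phi|\le CQ^{(2-n-j)/2}\qquad(j=0,1,2),
\end{equation}
and
\begin{align}
\Delta\phi&=(7+Q^{1/4})^{-2n-1}\Big(-2n(7+Q^{1/4})+\tfrac n2Q^{-3/4}|\nabla Q|^2\Big)\notag\\
&\le-2n(7+Q^{1/4})^{-2n-1}\le-cQ^{-n/2-1/4}.\label{super}
\end{align}

\textbf{Step 3: positive Ricci curvature.} For a function $\varphi$ with $|\varphi|\le1$, let
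\begin{equation}\label{twist}
g_\varphi=e^{2\varphi}|dt|^2+e^{(4-n)\varphi}g_Y .
\end{equation}
Write a tangent vector as $v=v_1+v_2$, with $v_1$ tangent to $\R^{n-2}$ and $v_2$ tangent to $Y$. Lemma \ref{lem-app} gives, with norms and derivatives taken in $g_0$,
\begin{equation}\label{ricphi}
\begin{split}
\Ric_{g_\varphi}(v,v)\ge{}&K|v_2|^2-(\Delta\varphi)|v_1|^2-C|\nabla^2\varphi|\big(|v_1||v_2|+|v_2|^2\big)\\
&-C\big(|\varphi||\nabla^2\varphi|+|\nabla\varphi|^2\big)|v|^2 .
\end{split}
\end{equation}
Take $\varphi=\eta\phi$. By \eqref{K}, $K\ge\frac18Q^{-5/4}$. By \eqref{phi}, the mixed term is at most
\[
C\eta Q^{-n/2}|v_1||v_2|\le\tfrac1{16}Q^{-5/4}|v_2|^2+C\eta^2Q^{5/4-n}|v_1|^2 ,
\]
and the last term of \eqref{ricphi} is at least $-C\eta^2Q^{1-n}|v|^2$. Using \eqref{super}, we obtain
\begin{align*}
\Ric_{g_\varphi}(v,v)\ge{}&\big(c\eta Q^{-n/2-1/4}-C\eta^2Q^{5/4-n}\big)|v_1|^2\\
&+\big(\tfrac1{16}Q^{-5/4}-C\eta Q^{-n/2}\big)|v_2|^2 .
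\end{align*}
Since $n\ge4$, we can fix $\eta=\eta(n)>0$ so that $\Ric_{g_{\eta\phi}}\ge cQ^{-n/2-1/4}$ everywhere.

\textbf{Step 4: surgery.} Let $D$ be the unit ball about $(0,2)$ in the $(t,\rho)$ variables, and put $\tau=\epsilon\theta$. On $[1,3]$ we have $h/\epsilon\ge1$, and $h/\epsilon$ and $\beta$ are bounded in $C^2$ uniformly in $\epsilon$. So $g_{\eta\phi}$ satisfies the hypotheses of Lemma \ref{lem-surg} on $D\times S^1$, with $A=A(n)$ and $\ell=2\pi\epsilon$. Fix $\epsilon=\epsilon(n)$ so small that the lemma applies, and fix the resulting metric on the surgered piece. From now on constants may depend on this choice.

\textbf{Step 5: closing up.} Let $W$ be the product of $T^{b-1}$ with the mapping torus of $-\mathrm{id}$ on $T^{n-2-b}$. It is a closed flat $(n-2)$-manifold with $b_1(W)=b$. Scale it to have injectivity radius $3L$.

Smooth the corner of $\min\{h(\rho),8L-\rho\}$ on an interval of unit length, keeping the function concave. The corner lies in $\{\rho\ge4L\}$. This defines a rotationally symmetric sphere $Y_L$ that agrees with $Y$ on $\{\rho\le3L\}$. It has $0\le K\le C$, diameter at most $CL$ and area at least $cL^2$.

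The region $\{Q\le4L^2\}$ embeds in $W\times Y_L$, isometrically for $g_0$. Let $\chi$ be a cutoff equal to $1$ on $[0,1]$ and $0$ on $[4,\infty)$. Use the metric \eqref{twist} with $\varphi=\eta\chi(Q/L^2)\phi$ on this region and the product metric outside it. Then perform the surgery of Step 4. The result is $M_B$ with $B=W\times[0,1]$, which is diffeomorphic to $(W\times S^2)\#(S^2\times S^{n-2})$.

Where $L^2\le Q\le4L^2$ we have $|\nabla^j\varphi|\le CL^{2-n-j}$ for $j\le2$, so \eqref{ricphi} gives $\Ric\ge-CL^{-n}$. Everywhere else $\Ric\ge0$. The sectional curvature is bounded independently of $L$, because $K$ and the $C^2$ norm of $\varphi$ are bounded and the surgered piece is fixed. The diameter is at most $CL$ and the volume is at least $cL^n$. This proves \eqref{goal} and Theorem \ref{thmB}. \qed

\subsection{Proof of Theorem \ref{thmD}}

We place the surgery at the vertex of a cone that splits off no line. The generalized Reifenberg condition then imposes nothing there. The first step is a variant of the warped products of Kasue and Washio \cite{KaW}.

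\textbf{Step 1: the fiber.} Now let $Y$ be $\R^4$ with the metric $d\rho^2+h^2g_{S^3}$, where $h=(\rho+\xi)/2$. It has nonnegative curvature operator, and $\Ric_Y\ge\frac18(1+\rho^2)^{-5/4}$ by \eqref{xi}. Its asymptotic cone is the cone over the round $3$-sphere of radius $1/2$. Since $\rho h'/h\ge3/4$, the function $\phi=(1+\rho^2)^{-1/2}$ satisfies
\[
\Delta\phi\le-\tfrac14(1+\rho^2)^{-3/2},\qquad|\nabla^2\phi|+|\nabla\phi|^2\le C(1+\rho^2)^{-3/2}.
\]
Consider the metric $g_Y+e^{2\varphi}(dt^2+d\tau^2)$, where $\varphi$ is a function on $Y$, $t\in\R/10\Z$ and $\tau\in\R/\ell\Z$. Its Ricci curvature is $-\Delta\varphi-2|\nabla\varphi|^2$ on unit vectors tangent to the torus, and $\Ric_Y-2(\nabla^2\varphi+d\varphi\otimes d\varphi)$ on $Y$. The mixed terms vanish. So it is positive for $\varphi=\eta\phi$ with $\eta$ small. Fix $\ell$ so small that Lemma \ref{lem-surg} applies, and perform surgery on a $\tau$-circle over $\rho=0$.

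Cut off $\varphi$ on $\{L\le\rho\le2L\}$, and close $Y$ up to a nonnegatively curved $S^4$ as in Step 5 above. We obtain metrics $P_L$ on $M_B$, where $B=S^1\times S^4$. If $o$ is a fixed point of the surgered piece, then
\begin{equation}\label{PL}
\diam(P_L)\le CL,\qquad\Ric\ge-CL^{-3},\qquad\sec\ge-C\big(1+d(o,\cdot)\big)^{-2}.
\end{equation}
Put $M_L=\lambda_LP_L\times T^k$, where distances in $P_L$ are multiplied by $\lambda_L=C^{1/2}L^{-3/2}$. Then $\Ric_{M_L}\ge-1$, and $M_L\to T^k$ as $L\to\infty$.

\textbf{Step 2: the generalized Reifenberg condition.} Balls of radius at most $1$ in $M_L$ are rescalings of balls of radius at most $\lambda_L^{-1}$ in $P_L\times\R^k$. These are all $(0,k)$-Euclidean. By the Ricci bound, for small $\delta$ none of them is $(\delta,j)$-Euclidean with $j>k+6$. So the existence of a function $\Phi$ independent of $L$ follows from the next claim.

\begin{claim}
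Let $j>k$ and $s_i'\le s_i\le\lambda_{L_i}^{-1}$. If $B_{s_i}(p_i)\subset P_{L_i}\times\R^k$ is $(o(1),j)$-Euclidean, then so is $B_{s_i'}(p_i)$.
\end{claim}

\begin{proof}
We may pass to subsequences freely. Put $\rho_i=1+d(p_i,\{o\}\times\R^k)$, and suppose first that $s_i/\rho_i\to\infty$. After rescaling by $s_i^{-1}$, the pointed spaces converge to $(Z\times\R^k,(z,0))$, where $(Z,z)$ is a limit of $(s_i^{-1}P_{L_i},o)$. If $L_i/s_i\to0$, then $Z$ is a point. Otherwise a neighborhood of $z$ is a neighborhood of the vertex in the cone over the sphere of radius $1/2$. In both cases no nonconstant geodesic of $Z$ passes through $z$. But the limit contains a Euclidean $j$-ball centered at $(z,0)$, and $j>k$. This is a contradiction.

So $s_i/\rho_i$ is bounded. By \eqref{PL} there is a fixed $\theta>0$ such that $\sec\ge-(\theta s_i)^{-2}$ on $B_{\theta s_i}(p_i)$. If $s_i'/s_i$ is bounded away from $0$, the claim is immediate. Suppose that $s_i'/s_i\to0$. By hypothesis, $p_i$ has a $(j,o(1))$-strainer of some length $l_i$ with $s_i'\ll l_i\ll s_i$. By Toponogov's theorem in $B_{\theta s_i}(p_i)$, its comparison angles do not decrease when it is shortened. Hence every limit at scale $s_i'$ is a nonnegatively curved Alexandrov space containing $j$ mutually orthogonal lines through the base point. Such a space splits off $\R^j$.
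\end{proof}

\textbf{Step 3: conclusion.} Take $M_i=M_{L_i}$ with $L_i\to\infty$, and let $f_i$ be as in Theorem \ref{thmD}(2). For large $i$, the map $f_i$ is uniformly close to the projection followed by an isometry of $T^k$, and is therefore homotopic to that composition. So its fiber is homotopy equivalent to $M_B$. By Lemma \ref{lem-top}, this fiber has fundamental group $\Z$, and its infinite cyclic cover has infinitely generated homology. It cannot fiber over $S^1$. \qed

\appendix
\section{The Ricci tensor of a twisted product}\label{app}

\begin{lem}\label{lem-app}
Let $Y$ be any Riemannian surface, let $g_0=|dt|^2+g_Y$ on $\R^{n-2}\times Y$, and let $g_\varphi$ be given by \eqref{twist} with $|\varphi|\le1$. Then \eqref{ricphi} holds with a constant $C$ depending only on $n$.
\end{lem}

\begin{proof}
The tensor $S=|dt|^2+\frac{4-n}2g_Y$ is $g_0$-parallel and has trace $2$. The difference of the Levi-Civita connections of $g_\varphi$ and $g_0$ is
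\[
\Gamma^k_{ij}=\varphi_iS^k_j+\varphi_jS^k_i-\varphi^kS_{ij}+\Theta^{kl}_{ij}(\varphi)\,\varphi_l ,
\]
where $\Theta(\varphi)$ is a linear combination of parallel tensors whose coefficients are smooth functions of $\varphi$, depending only on $n$ and vanishing at $\varphi=0$. We have
\[
(\Ric_{g_\varphi}-\Ric_{g_0})_{ij}=\nabla_k\Gamma^k_{ij}-\nabla_i\Gamma^k_{kj}+O(|\Gamma|^2).
\]
The curvature of $Y$ does not enter the right side, which equals
\[
S^k_i\varphi_{kj}+S^k_j\varphi_{ki}-2\varphi_{ij}-(\Delta\varphi)S_{ij}+O\big(|\varphi||\nabla^2\varphi|+|\nabla\varphi|^2\big).
\]
On vectors tangent to $\R^{n-2}$ the first three terms cancel, leaving $-(\Delta\varphi)|dt|^2$. The other components of the linear part are $O(|\nabla^2\varphi|)$. Since $\Ric_{g_0}=Kg_Y$, the inequality follows.
\end{proof}

\end{document}
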